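\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[Eigenvalue counting without spectral averaging]
{Eigenvalue-counting estimates for the Anderson model without spectral averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Combes--Germinet--Klein extension of Minami's
estimate to $n$ intervals and to all atomless single-site distributions. The
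only fact used about Hermitian matrices is the variational characterization of
the number of negative eigenvalues. The proof also removes a factor $8^n$ from
the bound for singular distributions, and for nested intervals it gives the
best possible constant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In a finite volume $\Lambda\subset\Z^d$, the generalized Anderson model is the
random matrix
\begin{equation}\label{defH}
H_{\bom,\Lambda}=H_{0,\Lambda}+\sum_{j\in\Lambda}\omega_j\Pi_j
\quad\text{on}\quad \ell^2(\Lambda).
\end{equation}
Here $H_{0,\Lambda}$ is any deterministic Hermitian matrix, $\Pi_j$ is the
orthogonal projection onto the basis vector $\delta_j$, and the $\omega_j$ are
independent real random variables whose laws $\mu_j$ have no atoms. The symbol
$\E_{\omega_j}$ stands for integration in $\omega_j$ alone, the remaining
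variables $\bom_j^\perp$ being held fixed. The number of eigenvalues in an
interval $I$, counted with multiplicity, is
$N_\Lambda(I)=\tr\chi_I(H_{\bom,\Lambda})$.

The regularity of $\mu_j$ is measured by
\begin{equation}\label{defS}
S_j(s)=\sup_{c\in\R}\mu_j([c,c+s]),\qquad
Q_j(s)=\begin{cases}
\|\rho_j\|_\infty\, s&\text{if $\mu_j$ has a bounded density $\rho_j$},\\
8S_j(s)&\text{otherwise}.
\end{cases}
\end{equation}
The maxima of these functions over $j\in\Lambda$ are denoted by $S_\Lambda$ and
$Q_\Lambda$. In both cases $S_j\le Q_j$, so $S_\Lambda\le Q_\Lambda$.

For bounded densities, Wegner \cite{W} bounded the mean of $N_\Lambda(I)$, and
Minami \cite{M} bounded its second factorial moment in the course of proving
Poisson statistics in the localized regime. The probability of finding $n$
eigenvalues in $I$ was estimated by Graf and Vaghi \cite{GV} and by Bellissard,
Hislop and Stolz \cite{BHS}. Like Minami, they averaged determinants built from
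the resolvent. Combes, Germinet and Klein \cite{CGK1,CGK2} found a much simpler
method, which gives
\begin{equation}\label{CGKone}
\E\Big\{\prod_{k=1}^n\big(N_\Lambda(I)-k+1\big)\Big\}
\le\big(Q_\Lambda(\abs I)\,\abs\Lambda\big)^n .
\end{equation}
Their main result \cite[Theorem~2.3]{CGK1} is a version of \eqref{CGKone} for
$n$ arbitrary intervals.

Their method begins by writing
$N_\Lambda(I)=\sum_j\langle\delta_j,\chi_I(H_{\bom,\Lambda})\delta_j\rangle$,
and its analytic input is the spectral averaging estimate
\begin{equation}\label{sa}
\E_{\omega_j}\big\{\langle\delta_j,\chi_I(H_{\bom,\Lambda})\delta_j\rangle\big\}
\le Q_j(\abs I).
\end{equation}
This is derived from the rank-one resolvent formula, using Stone's formula when
there is a bounded density, and an estimate of Combes, Hislop and Klopp
\cite{CHK} on sums of Poisson kernels otherwise. To make the other $n-1$ factors
independent of $\omega_j$, they use rank-one interlacing to replace $\omega_j$
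by an independent copy shifted beyond the support of $\mu_j$. Unbounded supports
are then reached by approximation. Spectral averaging remains the basis of the
finite-rank version of Hislop and Krishna \cite{HK}. Elgart and Schmidt
\cite{ES} developed a different approach through Schur complements, which covers
further models but is longer and loses logarithmic factors.

In this article we prove the theorem of Combes, Germinet and Klein without
\eqref{sa}. We split $N_\Lambda(I)$ in another way, by raising the energy from
one end of $I$ to the other \emph{one site at a time}. The $j$-th term is then
$0$ or $1$, and it vanishes unless $\omega_j$ lies in an interval of length
$\abs I$ determined by $\bom_j^\perp$. Its average is therefore at most
$S_j(\abs I)$, by the definition of $S_j$. This description of the terms comes
from interlacing, which is needed anyway for the other factors, so the analytic
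part of the proof disappears. No resolvents, auxiliary random variables or
truncations are used, and all distributions are treated at once. The resulting
bound has $S_\Lambda$ in place of $Q_\Lambda$.

The ingredients have the following sources. Trading a shift of the energy for a
shift of the potential is Wegner's idea \cite{W}, and monotonicity was used for
singular distributions by Stollmann \cite{S}. The site-by-site shift, applied to
a smoothed counting function, appears in the proof of the Wegner estimate by
Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c
\cite[Section~3]{HKNSV}, who point out that their proof applies to the lattice.
Lemma~\ref{lemsplit} is an unsmoothed form of that argument. The induction on
$n$ is the one in \cite{CGK1}. We run it on a submatrix and with positive parts,
as Aizenman, Peled, Schenker, Shamis and Sodin \cite[Theorem~2]{APSSS} do for GOE
and GUE perturbations, where the analytic input is a resolvent bound. Our
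contribution is the observation that the terms of the site-by-site shift can
replace the diagonal entries of the spectral projection in this induction.

Section~\ref{secresults} contains the statements and Section~\ref{secproofs}
their complete proofs. Appendix~\ref{appsa}, which the proofs do not use, shows
that \eqref{sa} is false with $S_j$ in place of $Q_j$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The counting inequalities}\label{secresults}

Throughout this section $H_{\bom,\Lambda}$ is as in \eqref{defH}, $n\in\N$, and
$I_1,\dots,I_n$ are arbitrary bounded intervals, repetitions allowed. We write
$x_+=\max\{x,0\}$ and $m^{\underline n}=m(m-1)\cdots(m-n+1)$.

The basic estimate takes the intervals in a fixed order.

\begin{theorem}\label{thmfixed}
We have
\begin{equation}\label{fixed}
\E\Big\{\prod_{k=1}^n\big(N_\Lambda(I_k)-k+1\big)_+\Big\}
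\le\sum_{\substack{j_1,\dots,j_n\in\Lambda\\ \text{distinct}}}\
\prod_{k=1}^n S_{j_k}(\abs{I_k}).
\end{equation}
In particular, the left hand side is at most
$\abs\Lambda^{\underline n}\prod_{k=1}^nS_\Lambda(\abs{I_k})$.
\end{theorem}

In \cite{CGK1} the intervals are instead sorted by the number of eigenvalues
they contain. Let $\sigma_\bom$ be the permutation of $\{1,\dots,n\}$ for which
\begin{equation}\label{order}
N_\Lambda(I_{\sigma_\bom(1)})\le N_\Lambda(I_{\sigma_\bom(2)})\le\dots\le
N_\Lambda(I_{\sigma_\bom(n)}),
\end{equation}
with ties listed by increasing index. Let $M=M(I_1,\dots,I_n)\le n!$ be the
number of values taken by $\sigma_\bom$ as $\bom$ varies.

\begin{theorem}\label{thmmain}
We have
\begin{equation}\label{main}
\E\Big\{\prod_{k=1}^n\big(N_\Lambda(I_{\sigma_\bom(k)})-k+1\big)\Big\}
\le M\,\abs\Lambda^{\underline n}\prod_{k=1}^nS_\Lambda(\abs{I_k}).
\end{equation}
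If $I_1\subset I_2\subset\dots\subset I_n$, and in particular if the intervals
are all equal, then
\begin{equation}\label{nested}
\E\Big\{\prod_{k=1}^n\big(N_\Lambda(I_k)-k+1\big)\Big\}
\le\abs\Lambda^{\underline n}\prod_{k=1}^nS_\Lambda(\abs{I_k}).
\end{equation}
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(i)] Since $\abs\Lambda^{\underline n}\le\abs\Lambda^n$ and
$S_\Lambda\le Q_\Lambda$, Theorem~\ref{thmmain} implies every assertion of
\cite[Theorem~2.3]{CGK1}. The case $n=2$ gives \cite[Theorem~2.1]{CGK1}, because
the product in \eqref{main} is then
\[
N_\Lambda(I_1)N_\Lambda(I_2)-\min\{N_\Lambda(I_1),N_\Lambda(I_2)\}.
\]
\item[(ii)] The constants in \eqref{fixed} and \eqref{nested} cannot be lowered.
Take $H_{0,\Lambda}=0$, let all $\mu_j$ equal a given atomless $\mu$, and let all
$I_k$ equal an interval $I$ of maximal $\mu$-measure for its length. Then
$N_\Lambda(I)$ is binomial, and both sides of each inequality equal
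$\abs\Lambda^{\underline n}\mu(I)^n$.
\end{itemize}
\end{remark}

The corresponding bounds on probabilities contain \cite[Corollary~2.4]{CGK1}.

\begin{corollary}\label{cor}
For every bounded interval $I$,
\begin{equation}\label{prob1}
\P\{N_\Lambda(I)\ge n\}\le\binom{\abs\Lambda}{n}S_\Lambda(\abs I)^n .
\end{equation}
Moreover,
\begin{align}
\P\{N_\Lambda(I_k)\ge k\text{ for }k=1,\dots,n\}
&\le\abs\Lambda^{\underline n}\prod_{k=1}^nS_\Lambda(\abs{I_k}),\label{prob2}\\
\P\{N_\Lambda(I_{\sigma_\bom(k)})\ge k\text{ for }k=1,\dots,n\}
&\le M\,\abs\Lambda^{\underline n}\prod_{k=1}^nS_\Lambda(\abs{I_k}).\label{prob3}
\end{align}
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the counting inequalities}\label{secproofs}

For a Hermitian matrix $A$, let $\nu(A)$ be the number of its strictly negative
eigenvalues, and let $A^{(j)}$ be $A$ with row and column $j$ deleted. Recall
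that $\nu(A)$ is the largest dimension of a subspace on which the form
$\langle\psi,A\psi\rangle$ is negative definite. Hence $\nu(A)$ is a
nonincreasing function of each diagonal entry of $A$. The form of $A^{(j)}$ is
that of $A$ restricted by the condition $\psi(j)=0$, and this condition lowers
the dimension of a subspace by at most one. This gives Cauchy's interlacing
inequality
\begin{equation}\label{interlace}
\nu(A^{(j)})\le\nu(A)\le\nu(A^{(j)})+1 .
\end{equation}
We abbreviate $H=H_{\bom,\Lambda}$, so that
\begin{equation}\label{count}
N_\Lambda([a,b[)=\nu(H-b)-\nu(H-a)\quad\text{for}\quad a\le b.
\end{equation}

\begin{lemma}\label{lemsplit}
Let $I=[a,a+s[$ with $s\ge0$. There are random variables $X_j\in\{0,1\}$,
$j\in\Lambda$, such that
\begin{equation}\label{split}
N_\Lambda(I)=\sum_{j\in\Lambda}X_j
\qquad\text{and}\qquad
\E_{\omega_j}\{X_j\}\le S_j(s)\quad\text{for all $j$ and $\bom_j^\perp$}.
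\end{equation}
\end{lemma}

\begin{proof}
Label the sites $1,\dots,m$, and set $A_0=H-a$ and
\[
A_j=A_{j-1}-s\Pi_j,\qquad X_j=\nu(A_j)-\nu(A_{j-1}),\qquad j=1,\dots,m .
\]
Since $A_m=H-(a+s)$, the $X_j$ add up to $N_\Lambda(I)$ by \eqref{count}.

Fix $j$ and $\bom_j^\perp$, and write $\nu(A_{j-1})=f(\omega_j)$. Then
$X_j=f(\omega_j-s)-f(\omega_j)$. The function $f$ is nonincreasing. By
\eqref{interlace} its values lie in $\{r,r+1\}$, where $r=\nu(A_{j-1}^{(j)})$
does not depend on $\omega_j$. So either $f$ is constant and $X_j=0$, or $f$
drops by one at a single point $c$ and
$0\le X_j\le\chi_{[c,c+s]}(\omega_j)$. In both cases
$\E_{\omega_j}\{X_j\}\le S_j(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfixed}]
As $\mu_j$ has no atoms, $S_j(s)\to0$ when $s\downarrow0$. By
Lemma~\ref{lemsplit}, a given real number is thus almost surely not an
eigenvalue, and we may assume that each $I_k$ has the form $[a,b[$.

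We use induction on $n$, for all $\Lambda$ (possibly empty) and all
$H_{0,\Lambda}$ at once. For $n=0$ both sides of \eqref{fixed} equal $1$. Let
$n\ge1$. The matrix $H^{(j)}$ is of the form \eqref{defH} on
$\Lambda\setminus\{j\}$; let $N^{(j)}(I)$ be the number of its eigenvalues in
$I$. Applying \eqref{interlace} to both terms of \eqref{count} gives
$N_\Lambda(I_k)\le N^{(j)}(I_k)+1$. With the $X_j$ given by Lemma~\ref{lemsplit}
for $I_1$, it follows that
\begin{equation}\label{step}
\prod_{k=1}^n\big(N_\Lambda(I_k)-k+1\big)_+\le\sum_{j\in\Lambda}X_jY_j,
\qquad
Y_j=\prod_{k=2}^n\big(N^{(j)}(I_k)-k+2\big)_+ .
\end{equation}
The factor $Y_j\ge0$ does not depend on $\omega_j$, and it is the product in
\eqref{fixed} for the matrix $H^{(j)}$ and the intervals $I_2,\dots,I_n$.
Integrating first in $\omega_j$ and then using the induction hypothesis, we get
\[
\E\{X_jY_j\}\le S_j(\abs{I_1})\,\E\{Y_j\}
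\le S_j(\abs{I_1})
\sum_{\substack{j_2,\dots,j_n\in\Lambda\setminus\{j\}\\ \text{distinct}}}\
\prod_{k=2}^nS_{j_k}(\abs{I_k}).
\]
Summing over $j$ gives \eqref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By \eqref{order}, the integers $N_\Lambda(I_{\sigma_\bom(k)})-k+1$ start at a
nonnegative value and decrease by at most one at each step. If one of them is
negative, an earlier one is therefore zero. Hence their product equals the
product of their positive parts, and
\begin{equation}\label{sumsigma}
0\le\prod_{k=1}^n\big(N_\Lambda(I_{\sigma_\bom(k)})-k+1\big)
\le\sum_\sigma\prod_{k=1}^n\big(N_\Lambda(I_{\sigma(k)})-k+1\big)_+ ,
\end{equation}
where $\sigma$ runs over the $M$ possible values of $\sigma_\bom$. Applying
Theorem~\ref{thmfixed} to each term proves \eqref{main}. For nested intervals
$\sigma_\bom$ is always the identity, so $M=1$ and \eqref{main} becomes
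\eqref{nested}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The products in \eqref{fixed} and \eqref{main} are nonnegative, and they are at
least $1$ on the events in \eqref{prob2} and \eqref{prob3}, respectively. If all
$I_k$ equal $I$, the product in \eqref{fixed} is at least $n!$ on the event in
\eqref{prob1}. The three bounds follow from Markov's inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{The constant in spectral averaging}\label{appsa}

The diagonal entries of a spectral projection need not satisfy the bound that
\eqref{split} gives for the $X_j$. To see this, take
\[
H_\omega=\begin{pmatrix}\omega&1\\1&0\end{pmatrix}\quad\text{on}\quad\C^2,
\qquad I=[2,3].
\]
The positive eigenvalue $E$ of $H_\omega$ satisfies $\omega=E-E^{-1}$ and has
the eigenvector $(E,1)$. For $\omega\in[\frac32,\frac83]$ it lies in $I$, and
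then
\[
\langle\delta_1,\chi_I(H_\omega)\delta_1\rangle=\frac{E^2}{1+E^2}\ge\frac45 .
\]
Let the law $\mu_1$ of $\omega$ be uniform on
$[\frac32,\frac{19}{12}]\cup[\frac{31}{12},\frac83]$. The two pieces have equal
length and are at distance $1=\abs I$ from each other. Therefore
\[
\E_\omega\big\{\langle\delta_1,\chi_I(H_\omega)\delta_1\rangle\big\}
\ge\tfrac45>\tfrac12=S_1(\abs I).
\]
Thus the factor $8$ in \eqref{defS} cannot be lowered to $1$ in the spectral
averaging estimate \eqref{sa}, although it can in the counting inequalities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
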